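\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dvr}{div}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cond}{cond}
\newcommand{\En}{\mathcal E}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Ic}{\mathcal I}
\newcommand{\bp}{\mathbf p}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\Bi}{\mathrm B}
\newcommand{\el}{\mathrm{el}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\Da}{\mathrm{Da}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Dt}{\Delta t}
\newcommand{\gnp}[2]{\langle #1,#2\rangle}
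\allowdisplaybreaks

\begin{document}

\title{A scalable and contrast-robust domain decomposition method for mixed finite element discretizations of the Biot system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a monolithic non-overlapping domain decomposition method for the five-field mixed formulation of poroelasticity. With the normal stress and the pressure as interface unknowns, the interface problem is symmetric and positive definite, and we precondition it by BDDC. For coefficients that are constant on each subdomain, we prove that the condition number is at most $C(1+\log(H/h))^2$, using four coarse unknowns per face in two dimensions and seven in three. The constant is independent of the number of subdomains, of the time step, and of arbitrary unrelated jumps in all five material coefficients. The storativity may vanish and the solid may be almost incompressible. For coefficients that change from element to element, face eigenproblems enforce a prescribed bound on the condition number. We prove that the number of coarse unknowns they select is bounded by eigenvalue counts for steady Darcy flow and pure elasticity, which involve only the permeability and the shear modulus. The constants depend on the anisotropy ratio of the permeability, but not on its contrast.
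\end{abstract}

\section{Introduction}

This paper is concerned with parallel solvers for the quasi-static Biot system \cite{Biot}, which couples Darcy flow with the deformation of a porous solid. The model has five material coefficients: the Lam\'e coefficients $\mu$ and $\lambda$, the Biot--Willis coefficient $\alpha$, the storativity $c_0$, and the permeability $K$. In the subsurface they differ from one rock type to the next, some by many orders of magnitude, and they do not change together. The goal is a method whose convergence is insensitive to all of them, to the time step $\Dt$, and to the number of subdomains, and almost insensitive to the mesh size $h$. We work with the five-field mixed finite element (MFE) formulation with weakly symmetric stress of \cite{Lee,AKY}.

Domain decomposition for this formulation was introduced by Jayadharan, Khattatov, and Yotov \cite{JKY}, building on methods for Darcy flow \cite{GW,CMW} and elasticity \cite{KY}. Their monolithic method leads to a nonsymmetric displacement--pressure interface problem. They bound the GMRES convergence factor by $(1-Ch^2)^{1/2}$, where $C$ depends on either $\Dt$ or $c_0$. In their experiments the iteration count grows roughly like $(hH)^{-1/2}$, with $H$ the subdomain diameter, and reaches several hundred on the heterogeneous SPE10 benchmark. They conclude in favor of split methods, partly because these admit the conjugate gradient (CG) method. The approach has since been extended to mortar discretizations \cite{JY} and to the Stokes--Biot model \cite{GJY}.

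Parameter-robust block preconditioners for the Biot system can be found in \cite{LMW,BLMW}, and an overlapping Schwarz method in two dimensions is analyzed in \cite{MKK}. Non-overlapping methods for other discretizations are given in \cite{GCRF,PLee,GeW}. The closest result that we know is due to Chu, Pavarino, and Zampini \cite{CPZ}. They reduce the total pressure formulation to a positive definite interface problem and prove a polylogarithmic bound for a block BDDC/FETI-DP preconditioner. They take the coefficients constant on each subdomain and set $c_0=\alpha^2/\lambda$. This relation makes the coupling between the two pressures spectrally negligible, a property that is lost for small $c_0$. We are not aware of a substructuring bound for the Biot system that allows independent jumps in all five coefficients, or of an estimate for the size of a robust coarse space in general heterogeneous media.

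In the first part of the paper we show that the mixed system reduces to a symmetric positive definite problem for the normal stress and the pressure on the interface. We precondition it by balancing domain decomposition by constraints (BDDC), with either a fixed or an adaptive coarse space.

In the second part we compare the monolithic problem with the single-physics problems solved in split methods, for arbitrary coefficients. The Biot energy is not equivalent to the sum of the elasticity and flow energies. We show that it is equivalent away from a space of nearly hydrostatic stresses determined by $\mu$ alone. A truncation argument then shows that a storage term, however heterogeneous, adds no slowly converging face modes to those of steady Darcy flow. As a result, the size of the adaptive coarse space has a bound in which $\lambda$, $\alpha$, $c_0$, and $\Dt$ do not appear (Theorem~\ref{thm:general}).

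In the third part we derive a priori estimates. For coefficients that are constant on each subdomain, the fixed coarse space gives the condition number bound
\[
C\big(1+\log(H/h)\big)^2,
\]
uniformly in $\Dt$, in the number of subdomains, and in the values and jumps of the five coefficients (Theorem~\ref{thm:main}). This is the order of the classical bound for the Poisson equation \cite{TW}. The same order holds when $\mu$ and $K$ jump between material blocks that are not aligned with the subdomains and $\lambda$, $\alpha$, $c_0$ are arbitrary, with a bounded number of coarse unknowns per block (Theorem~\ref{thm:blocks}).

Several ingredients come from earlier work. Combining primal and dual interface variables in poroelasticity goes back to \cite{GCRF}; see also \cite{CPZ}, and \cite{BKNR} for the stress--pressure minimization principle. BDDC is due to Dohrmann \cite{Doh}, and we use its abstract form from \cite{MS}. Its use for mixed methods follows Tu \cite{Tu1,Tu2}. The deluxe average and the face eigenproblems are those of \cite{DW,PD,OWZD}; see \cite{Sou} for adaptive BDDC applied to Darcy flow in SPE10. Our estimate for face tractions is the analogue of an estimate for fluxes in \cite{WTW}, and counting small eigenvalues by material regions is an idea from \cite{GE}.

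The paper proceeds as follows. Section~\ref{sec:model} presents the discrete problem and Section~\ref{sec:dd} the domain decomposition method. The comparison with the split methods is carried out in Section~\ref{sec:split}. The polylogarithmic bounds are proved in Section~\ref{sec:log}, and Section~\ref{sec:concl} contains conclusions.

\section{Model problem and its MFE discretization}\label{sec:model}

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a connected Lipschitz polytope. We write $(\cdot,\cdot)_G$ and $\gnp{\cdot}{\cdot}_G$ for $L^2$ inner products on domains and surfaces, and $\|\cdot\|_G$ for the norms. Differential operators act on matrices by rows. For a matrix $\tau$, let $s(\tau)=\tr\tau/d$ and $\dev\tau=\tau-s(\tau)I$. The symmetric gradient is $\epsilon(\cdot)$. Its kernel $\RM$, the space of rigid motions, has dimension $n_R=d(d+1)/2$.

The Biot system for the stress $\sigma$, displacement $u$, Darcy velocity $z$, and pressure $p$ is
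\[
A(\sigma+\alpha pI)=\epsilon(u),\quad -\dvr\sigma=f,\quad K^{-1}z+\nabla p=0,\quad
\partial_t(c_0p+\alpha\dvr u)+\dvr z=g .
\]
The isotropic compliance tensor $A$ is the symmetric operator on $d\times d$ matrices with
\begin{equation}\label{eq:A}
A\tau:\tau=\frac{|\dev\tau|^2}{2\mu}+\beta\,s(\tau)^2\le\frac{|\tau|^2}{2\mu},\qquad \beta=\frac d{2\mu+d\lambda}.
\end{equation}
We impose $u=0$ on $\Gamma_D^u$, $\sigma n=0$ on $\Gamma_N^\sigma=\partial\Omega\setminus\Gamma_D^u$, $p=0$ on $\Gamma_D^p$, and $z\cdot n=0$ on $\Gamma_N^z=\partial\Omega\setminus\Gamma_D^p$. Other boundary data change only the right-hand side.

Let $\mathcal T_h$ be a shape-regular quasi-uniform simplicial mesh with maximal element diameter $h$. Its elements are denoted by $E$, and their $(d-1)$-dimensional sides, called facets, by $e$. The sets $\Gamma_D^u$ and $\Gamma_D^p$ are nonempty unions of facets. The coefficients are constant on each element, with
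\[
\mu>0,\qquad \lambda\ge0,\qquad\alpha\ge0,\qquad c_0\ge0,\qquad K=K^T>0,
\]
and are otherwise arbitrary. The smallest eigenvalue of $K|_E$ is denoted by $\kappa_E$. The \emph{anisotropy ratio} is $\max_E\|K|_E\|/\kappa_E$, which equals one for any scalar permeability.

Fix $k\ge0$. We use the elasticity spaces of \cite{AFW}. The stress space $\mathbb X_h$ has rows in $\mathcal{BDM}_{k+1}$, and $V_h$ and $\mathbb Q_h$ consist of discontinuous piecewise $P_k$ vectors and skew-symmetric matrices. The velocity space $Z_h$ is $\mathcal{RT}_k$ or $\mathcal{BDM}_{k+1}$, and $W_h$ consists of discontinuous piecewise $P_k$ functions \cite{BBF}. The conditions on $\Gamma_N^\sigma$ and $\Gamma_N^z$ are built into $\mathbb X_h$ and $Z_h$. One backward Euler step is: find $(\sigma_h,u_h,\gamma_h,z_h,p_h)\in\mathbb X_h\times V_h\times\mathbb Q_h\times Z_h\times W_h$ such that
\begin{align}
&(A(\sigma_h+\alpha p_hI),\tau)+(u_h,\dvr\tau)+(\gamma_h,\tau)=0, &&\forall\tau\in\mathbb X_h,\label{eq:fe1}\\
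&(\dvr\sigma_h,v)+(\sigma_h,\xi)=-(f,v), &&\forall (v,\xi)\in V_h\times\mathbb Q_h,\label{eq:fe2}\\
&(K^{-1}z_h,q)-(p_h,\dvr q)=0, &&\forall q\in Z_h,\label{eq:fe3}\\
&(c_0p_h,\varphi)+(A(\sigma_h+\alpha p_hI),\alpha\varphi I)+\Dt(\dvr z_h,\varphi)=(\tilde g,\varphi), &&\forall\varphi\in W_h,\label{eq:fe4}
\end{align}
where $\tilde g$ collects the source and the previous time step. This system has a unique solution \cite{Lee}.

The subdomains $\Omega_i$, at least two in number, are unions of elements. They are the cells of a conforming, shape-regular, quasi-uniform coarse mesh of simplices or parallelepipeds with maximal diameter $H$. A \emph{face} $F=\Gamma_{ij}$ is a $(d-1)$-dimensional side shared by $\Omega_i$ and $\Omega_j$, with a fixed unit normal $n_F$. A subdomain has at most $2d$ faces. We set
\[
L=1+\log(H/h).
\]
A \emph{block} is a Lipschitz domain $D\subset\Omega_i$ that is a union of elements, for example $\Omega_i$ itself. Its diameter is $H_D$, and $\|\psi\|_{1,D}^2=\|\nabla\psi\|_D^2+H_D^{-2}\|\psi\|_D^2$.

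We write $X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ if also $Y\lesssim X$. \emph{The constant $C$ depends only on $d$, $k$, the shape regularity and quasi-uniformity of the two meshes, the anisotropy ratio, and the Lipschitz character of the blocks involved, rescaled to unit diameter.}

We will use three standard facts on a block $D$. The first is Korn's inequality, $\min_{r\in\RM}\|\psi-r\|_{1,D}\lesssim\|\epsilon(\psi)\|_D$. The second is \cite{ADG,BBF}
\begin{equation}\label{eq:devdiv}
\|\tau\|_D\lesssim\|\dev\tau\|_D\qquad\text{if }\dvr\tau=0\text{ in }D\text{ and }(\tr\tau,1)_D=0 .
\end{equation}
For the third, let $v$, $v'$ be piecewise polynomials of degree at most $k+1$ and set
\[
j_D(v,v')=\sum_e h^{-1}\gnp{[v]}{[v']}_e,\qquad |v|_{h,D}^2=\sum_{E\subset D}\|\nabla v\|_E^2+j_D(v,v),
\]
where $e$ runs over the interior facets of $D$ and $[v]$ is the jump. Averaging at the Lagrange nodes gives a continuous piecewise polynomial $\Ic v$ with \cite{KP}
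\begin{equation}\label{eq:oswald}
\sum_{E\subset D}\|\nabla(v-\Ic v)\|_E^2+h^{-2}\|v-\Ic v\|_D^2+h^{-1}\|v-\Ic v\|_{\partial D}^2\lesssim j_D(v,v).
\end{equation}
Together with the Poincar\'e inequality for $\Ic v$, this implies
\begin{equation}\label{eq:poinc}
\|v\|_D\lesssim H_D|v|_{h,D}\qquad\text{if }(v,1)_D=0 .
\end{equation}

\section{Monolithic domain decomposition method}\label{sec:dd}

\subsection{Equilibrated tractions}

For a block $D$, let $\mathbb X_h(D)$, $Z_h(D)$, and $W_h(D)$ be the finite element spaces on $D$ without boundary conditions, and let
\[
\Sigma(D)=\{\tau\in\mathbb X_h(D):\ \dvr\tau=0,\ \ (\tau,\xi)_D=0\ \ \forall\xi\in\mathbb Q_h\}.
\]
A \emph{traction} is a vector field that is a polynomial of degree at most $k+1$ on each facet. A traction $t$ on $\partial D$ is \emph{equilibrated} if $\gnp tr_{\partial D}=0$ for all $r\in\RM$. We define
\[
\|t\|_{*,D}=\sup_{0\ne\psi\in H^1(D)^d}\frac{\gnp t\psi_{\partial D}}{\|\psi\|_{1,D}}+h^{1/2}\|t\|_{\partial D}.
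\]

\begin{lem}\label{lem:lift}
A traction $t$ on $\partial D$ equals $\tau n$ for some $\tau\in\Sigma(D)$ if and only if it is equilibrated. In that case $\tau$ can be chosen with $\|\tau\|_D\lesssim\|t\|_{*,D}$.
\end{lem}

\begin{proof}
If $\tau\in\Sigma(D)$ and $r\in\RM$, then $\gnp{\tau n}r_{\partial D}=(\tau,\nabla r)_D=0$, since $\nabla r$ is constant and skew.

For the converse, consider first an equilibrated traction on the reference element. Since $t$ is orthogonal to constants, there is a divergence-free $\tau_0$ of degree $k+1$ with $\tau_0n=t$. For a constant skew matrix $\xi$ we have $(\tau_0,\xi)=\gnp t{\xi x}=0$. We correct the other skew moments by curls of bubbles, as in \cite{Ste}. Let $\mathcal B$ be the space of divergence-free matrix fields of degree $k+1$ with zero normal trace, and let a skew field $\xi$ of degree $k$ be orthogonal to $\mathcal B$. Let $\chi$ be the curl of one of its rows, so that $\chi$ has degree at most $k-1$. For $d=3$ set $\psi=\sum_eb_e(\chi\cdot n_e)n_e$, where $b_e$ is the cubic bubble of the facet $e$. This field has degree at most $k+2$ and zero tangential trace. Hence the matrix with $\curl\psi$ in that row and zeros elsewhere belongs to $\mathcal B$, and
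\[
0=(\psi,\chi)=\sum_e\int b_e(\chi\cdot n_e)^2 .
\]
Thus $\chi=0$. For $d=2$ the same follows with $\psi=b\chi$, where $b$ is the cubic element bubble. So $\xi$ is a skew gradient, and is therefore constant. It follows that the functional $\xi\mapsto(\tau_0,\xi)$, which vanishes on constants, is represented by some $\tau_1\in\mathcal B$. Then $\tau_0-\tau_1$ is the required field.

For an element $E$ with affine map $x=B\hat x+b$, $\det B>0$, the transformation $\tau=(\det B)^{-1}B\hat\tau B^T$ preserves the space $\Sigma$ and the equilibrium condition. By scaling, every equilibrated traction on $\partial E$ has a lifting $\tau\in\Sigma(E)$ with
\begin{equation}\label{eq:liftE}
\|\tau\|_E\lesssim h^{1/2}\|t\|_{\partial E}.
\end{equation}

Now let $D$ be a block. On piecewise rigid motions the kernel of $j_D$ is $\RM$. Hence there is a piecewise rigid motion $r$ with $j_D(r,r')=\gnp t{r'}_{\partial D}$ for all piecewise rigid motions $r'$. Assign to each element $E$ the traction $t$ on $\partial E\cap\partial D$, and the traction $h^{-1}(r|_{E'}-r|_E)$ on the facet it shares with a neighbor $E'$. Taking $r'$ supported in $E$ shows that this traction is equilibrated. The element liftings fit together to a field $\tau\in\Sigma(D)$ with $\tau n=t$, and by \eqref{eq:liftE},
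\[
\|\tau\|_D^2\lesssim j_D(r,r)+h\|t\|_{\partial D}^2 .
\]
By \eqref{eq:oswald}, $\|\epsilon(\Ic r)\|_D^2\lesssim j_D(r,r)$. With $r_0\in\RM$ given by Korn's inequality for $\Ic r$,
\[
j_D(r,r)=\gnp t{\Ic r-r_0}_{\partial D}+\gnp t{r-\Ic r}_{\partial D}\lesssim\|t\|_{*,D}\,j_D(r,r)^{1/2},
\]
which gives the bound.
\end{proof}

\subsection{Reduction to a symmetric interface problem}

Let $\mathcal P_i$ be the space of pairs $\bp=(p,\hat p)$, where $p\in W_h(\Omega_i)$ and $\hat p$ belongs to the space of normal traces of $Z_h(\Omega_i)$ on $\partial\Omega_i$. Define $z(\bp)\in Z_h(\Omega_i)$ by
\begin{equation}\label{eq:z}
(K^{-1}z(\bp),q)_{\Omega_i}=(p,\dvr q)_{\Omega_i}-\gnp{\hat p}{q\cdot n_i}_{\partial\Omega_i},\qquad\forall q\in Z_h(\Omega_i),
\end{equation}
where $n_i$ is the outward normal. Let $Y_i=\Sigma(\Omega_i)\times\mathcal P_i$. The \emph{Biot energy} of $y=(\sigma,\bp)\in Y_i$ is
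\[
\En_i^\Bi(y)=\|A^{1/2}(\sigma+\alpha pI)\|_{\Omega_i}^2+\|c_0^{1/2}p\|_{\Omega_i}^2+\Dt\,\|K^{-1/2}z(\bp)\|_{\Omega_i}^2 .
\]
We use the same symbol for a quadratic form and its symmetric bilinear form. The velocity $z(\bp)$ vanishes exactly when $p$ and $\hat p$ equal one and the same constant. Hence
\begin{equation}\label{eq:kernel}
\En_i^\Bi(y)=0\quad\Longrightarrow\quad p=\hat p=\text{const}\quad\text{and}\quad\sigma=-\alpha pI .
\end{equation}

The \emph{trace} of $y$ on a face $F$ is $(\sigma n_F,\hat p)|_F$. It lies in the space $\Lambda_F$ of all pairs $(t,\hat p)$ of a traction and a discrete pressure on $F$. Let $Y_i^0\subset Y_i$ be defined by $\sigma n=0$ on $\Gamma_N^\sigma$ and $\hat p=0$ on $\Gamma_D^p$, and let $\Lambda_i$ be the space of traces of $Y_i^0$ on all faces of $\Omega_i$. By Lemma~\ref{lem:lift}, the only restriction in $\Lambda_i$ is the equilibrium of $\Omega_i$, and it is absent if $\partial\Omega_i$ contains a facet of $\Gamma_D^u$.

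For $w_i\in\Lambda_i$, let $y_i^*(w_i)$ minimize $\En_i^\Bi$ among the elements of $Y_i^0$ with trace $w_i$. It is unique by \eqref{eq:kernel}. Computing it is a Biot subdomain solve with prescribed normal stress and pressure on the interface. On $\prod_i\Lambda_i$ define
\[
a(w,w')=\sum_ia_i(w_i,w_i'),\qquad a_i(w_i,w_i')=\En_i^\Bi\big(y_i^*(w_i),y_i^*(w_i')\big).
\]
For $F=\Gamma_{ij}$ with $i<j$, let $[w]_F=w_i|_F-w_j|_F$. The interface space is
\[
\widehat\Lambda=\Big\{w\in\prod_i\Lambda_i:\ [w]_F=0\ \ \forall F\Big\}.
\]
Let $\Pi_F$ be the $L^2(F)$-projection of $\Lambda_F$ onto $\RM|_F\times\mathbb R$, and let $\Delta_F^0=\ker\Pi_F$. We also write $\Pi_F$ for the projection of tractions onto $\RM|_F$.

\begin{lem}\label{lem:pd}
The form $a$ is positive definite on $\{w\in\prod_i\Lambda_i:[w]_F\in\Delta_F^0\ \forall F\}$, and in particular on $\widehat\Lambda$.
\end{lem}

\begin{proof}
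If $a(w)=0$, then by \eqref{eq:kernel} the pressure is constant on each subdomain. The constants agree, since the pressure jumps have mean zero, and they vanish, since $\Gamma_D^p$ is nonempty. Then \eqref{eq:kernel} gives $\sigma=0$.
\end{proof}

Let $\sigma_f\in\mathbb X_h$ be any field satisfying \eqref{eq:fe2}. As in \cite{GW,Tu1}, it can be computed by balancing the resultant loads on the coarse mesh and then solving subdomain problems. For $y'=(\sigma',\bp')\in Y_i^0$, set
\[
\ell_i(y')=(\tilde g,p')_{\Omega_i}-(A\sigma_f,\sigma'+\alpha p'I)_{\Omega_i}.
\]
Let $\bar y_i\in Y_i^0$ have zero trace and satisfy $\En_i^\Bi(\bar y_i,y')=\ell_i(y')$ for all $y'\in Y_i^0$ with zero trace.

\begin{prop}\label{prop:reduce}
Let $w\in\widehat\Lambda$ solve the symmetric positive definite problem
\begin{equation}\label{eq:interface}
a(w,w')=\sum_i\ell_i\big(y_i^*(w_i')\big),\qquad\forall w'\in\widehat\Lambda,
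\end{equation}
and let $(\sigma_i,\bp_i)=\bar y_i+y_i^*(w_i)$. Then $\sigma_h=\sigma_f+\sigma_i$, $p_h=p_i$, and $z_h=z(\bp_i)$ on $\Omega_i$.
\end{prop}

\begin{proof}
Start from the solution of \eqref{eq:fe1}--\eqref{eq:fe4}. By \eqref{eq:fe3}, on each $\partial\Omega_i$ there is a unique $\hat p$ with $z_h|_{\Omega_i}=z(p_h,\hat p)$. It is single-valued on the faces and vanishes on $\Gamma_D^p$. So the elements $y_i=(\sigma_h-\sigma_f,p_h,\hat p)\in Y_i^0$ have matching traces. Let $y_i'\in Y_i^0$ also have matching traces. Then $\sigma'\in\mathbb X_h$, and \eqref{eq:fe1} gives $(A(\sigma_h+\alpha p_hI),\sigma')=0$. Taking $q=z_h$ in \eqref{eq:z} gives
\[
\sum_i(K^{-1}z(\bp_i'),z_h)_{\Omega_i}=(p',\dvr z_h).
\]
With $\varphi=p'$ in \eqref{eq:fe4} we obtain $\sum_i\En_i^\Bi(y_i,y_i')=\sum_i\ell_i(y_i')$. Test functions with zero trace show that $y_i-\bar y_i$ is the minimizer for its own trace. Test functions $y_i^*(w_i')$, which are orthogonal to $\bar y_i$, show that this trace solves \eqref{eq:interface}. By Lemma~\ref{lem:pd} it equals $w$.
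\end{proof}

The remaining unknowns $u_h$ and $\gamma_h$ are then determined by \eqref{eq:fe1}.

\subsection{Interface preconditioner}

For a face $F$ of $\Omega_i$ and $w\in\Lambda_F$, define
\begin{equation}\label{eq:ST}
\begin{aligned}
T_{i,F}^\Bi(w)&=\min\{\En_i^\Bi(y):\ y\in Y_i\text{ has trace }w\text{ on }F\},\\
S_{i,F}^\Bi(w)&=\min\{\En_i^\Bi(y):\ y\in Y_i\text{ has trace }w\text{ on }F,\ \ \sigma n=0,\ \hat p=0\text{ on }\partial\Omega_i\setminus F\},
\end{aligned}
\end{equation}
with $\min\emptyset=\infty$. By Lemma~\ref{lem:lift}, $T_{i,F}^\Bi$ is always finite, and $S_{i,F}^\Bi(t,\hat p)$ is finite exactly when $\Pi_Ft=0$. On that subspace it is positive definite by \eqref{eq:kernel}. Here and below, minimizers of nonnegative quadratic forms are chosen to depend linearly on the data. For $F=\Gamma_{ij}$ and $v\in\Delta_F^0$, define the parallel sums
\begin{equation}\label{eq:parallel}
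S_F(v)=\min_{b_i-b_j=v}\big(S_{i,F}^\Bi(b_i)+S_{j,F}^\Bi(b_j)\big),\qquad
T_F(v)=\min_{w_i-w_j=v}\big(T_{i,F}^\Bi(w_i)+T_{j,F}^\Bi(w_j)\big).
\end{equation}

Given subspaces $\Delta_F\subset\Delta_F^0$, let
\[
\widetilde\Lambda=\Big\{w\in\prod_i\Lambda_i:\ [w]_F\in\Delta_F\ \ \forall F\Big\}.
\]
For $w\in\widetilde\Lambda$, let $(Pw)_i|_F$ and $(Pw)_j|_F$ be the minimizers $b_i$ and $b_j$ in $S_F([w]_F)$. Their tractions are orthogonal to $\RM$, so $(Pw)_i\in\Lambda_i$. Since $Pw$ has the same jumps as $w$, the deluxe average $R=I-P$ is a projection of $\widetilde\Lambda$ onto $\widehat\Lambda$. Let $\Ac$ and $\widetilde\Ac$ be the operators of the form $a$ on $\widehat\Lambda$ and $\widetilde\Lambda$. Both are invertible by Lemma~\ref{lem:pd}. The BDDC preconditioner for $\Ac$ is
\[
\Mc^{-1}=R\,\widetilde\Ac^{-1}R^T .
\]
The elements of $\widetilde\Lambda$ with $w_i|_F\in\Delta_F$ for all $i$ and $F$ form a product of subdomain spaces. Therefore applying $\widetilde\Ac^{-1}$ takes independent subdomain solves and one coarse solve, with $\dim\Lambda_F-\dim\Delta_F$ unknowns on each face. The equilibrium constraints involve only these coarse unknowns.

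We consider two choices of $\Delta_F$.
\begin{itemize}
\item The \emph{fixed coarse space} has $\Delta_F=\Delta_F^0$. Its $n_R+1$ unknowns on a face are the resultant force, the resultant moment, and the mean pressure.
\item The \emph{adaptive coarse space} with tolerance $\Theta\ge1$ uses the eigenproblem $T_F(v,\cdot)=\nu S_F(v,\cdot)$ on $\Delta_F^0$. Here $\Delta_F$ is the span of the eigenvectors with $\nu\ge1/\Theta$. The number of additional coarse unknowns on $F$ is $m_F(\Theta)=\dim\Delta_F^0-\dim\Delta_F$.
\end{itemize}

\subsection{Analysis of the preconditioned interface problem}

The next statement is the standard BDDC estimate \cite{MS,PD} in our setting.

\begin{prop}\label{prop:bddc}
If $S_F\le\Theta\,T_F$ on $\Delta_F$ for every face, then the eigenvalues of $\Mc^{-1}\Ac$ lie in $[1,(1+2d\,\Theta^{1/2})^2]$. In particular, this holds for the adaptive coarse space with tolerance $\Theta$.
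\end{prop}

\begin{proof}
For $v\in\widehat\Lambda$ we have $\langle\Mc v,v\rangle=\min\{a(w):w\in\widetilde\Lambda,\ Rw=v\}$. Since $Rv=v$,
\[
\langle\Mc v,v\rangle\le a(v)\le\|R\|_a^2\,\langle\Mc v,v\rangle .
\]
Let $w\in\widetilde\Lambda$. Then $(Pw)_i$ is the trace of a sum of at most $2d$ minimizers from the definition of $S_{i,F}^\Bi$, each of which lies in $Y_i^0$. Also $T_{i,F}^\Bi(w_i|_F)\le a_i(w_i)$. Therefore
\[
a(Pw)\le2d\sum_FS_F([w]_F)\le2d\,\Theta\sum_FT_F([w]_F)\le(2d)^2\Theta\,a(w),
\]
and $\|R\|_a\le1+2d\,\Theta^{1/2}$.
\end{proof}

It remains to bound $\Theta$ for the fixed coarse space and $m_F(\Theta)$ for the adaptive one. For $\vartheta\ge1$, let
\begin{equation}\label{eq:N}
N_{i,F}^\Bi(\vartheta)=\text{the least codimension of a subspace of $\Lambda_F$ on which }S_{i,F}^\Bi\le\vartheta\,T_{i,F}^\Bi .
\end{equation}
This number is nonincreasing in $\vartheta$. By the min-max principle, it equals the codimension of the space where $S_{i,F}^\Bi$ is finite, plus the number of eigenvalues below $1/\vartheta$ of $T_{i,F}^\Bi$ relative to $S_{i,F}^\Bi$ on that space.

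\begin{lem}\label{lem:count}
For $F=\Gamma_{ij}$, it holds that $m_F(\Theta)\le N_{i,F}^\Bi(\Theta)+N_{j,F}^\Bi(\Theta)$.
\end{lem}

\begin{proof}
Let $U_i$ and $U_j$ be subspaces attaining \eqref{eq:N}, and let $w_i(v)$, $w_j(v)$ be the minimizers in $T_F(v)$. The conditions $w_i(v)\in U_i$ and $w_j(v)\in U_j$ define a subspace of $\Delta_F^0$ of codimension at most $N_{i,F}^\Bi(\Theta)+N_{j,F}^\Bi(\Theta)$. On it,
\[
S_F(v)\le S_{i,F}^\Bi(w_i(v))+S_{j,F}^\Bi(w_j(v))\le\Theta\,T_F(v).
\]
The claim follows from the min-max principle.
\end{proof}

From now on most arguments concern one subdomain $\Omega_i$ and one of its faces $F$. We then omit the indices $i$ and $F$, and norms without a subscript are taken over $\Omega_i$.

\section{Comparison with the split methods}\label{sec:split}

In this section the coefficients are arbitrary. For $\sigma\in\Sigma(\Omega_i)$ and $\bp\in\mathcal P_i$, define
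\[
\En^\el(\sigma)=\|(2\mu)^{-1/2}\sigma\|^2,\qquad
\En^\Da(\bp)=\|K^{-1/2}z(\bp)\|^2,\qquad
\En^\fl(\bp)=\|c^{1/2}p\|^2+\Dt\,\En^\Da(\bp),
\]
where $c=c_0+\alpha^2\beta$. These are the energies of elasticity with $\lambda=0$, of steady Darcy flow, and of the flow step in the drained and fixed stress splits of \cite{JKY}. For each of them we define $S$, $T$, and $N$, with the corresponding superscript, as in \eqref{eq:ST} and \eqref{eq:N}. The trace is the traction alone for $\En^\el$, and the pressure alone for $\En^\Da$ and $\En^\fl$.

For $\Xi\ge1$, let $N_i^\vol(\Xi)$ be the least codimension of a subspace of $\Sigma(\Omega_i)$ on which
\begin{equation}\label{eq:vol}
\|(2\mu)^{-1/2}\sigma\|^2\le\Xi\,\|(2\mu)^{-1/2}\dev\sigma\|^2 .
\end{equation}
It counts the nearly hydrostatic equilibrium stresses in $\Omega_i$. Among the coefficients, $N^\el$ and $N^\vol$ depend only on $\mu$, and $N^\Da$ depends only on $K$.

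\subsection{Decoupling of mechanics and flow}

If $c_0=0$ and $\alpha>0$ is constant, the state $\sigma=-\alpha I$, $p=\hat p=1$ has zero Biot energy, while $\En^\el+\En^\fl$ is positive. The next lemma shows that nearly hydrostatic stresses are the only obstruction to the equivalence of the two energies.

\begin{lem}\label{lem:dec}
For all $y=(\sigma,\bp)\in Y_i$,
\begin{equation}\label{eq:dec1}
\En^\Bi(y)\le2\big(\En^\el(\sigma)+\En^\fl(\bp)\big).
\end{equation}
If $\sigma$ satisfies \eqref{eq:vol}, then also
\begin{equation}\label{eq:dec2}
\En^\el(\sigma)+\En^\fl(\bp)\le3\,\Xi\,\En^\Bi(y).
\end{equation}
\end{lem}

\begin{proof}
Let $s=s(\sigma)$. By \eqref{eq:A},
\begin{equation}\label{eq:expand}
\En^\Bi(y)=\|(2\mu)^{-1/2}\dev\sigma\|^2+\|\beta^{1/2}(s+\alpha p)\|^2+\|c_0^{1/2}p\|^2+\Dt\,\En^\Da(\bp),
\end{equation}
and $\|(2\mu)^{-1/2}\dev\sigma\|^2+\|\beta^{1/2}s\|^2\le\En^\el(\sigma)$. This gives \eqref{eq:dec1}. It also gives $\|\beta^{1/2}\alpha p\|^2\le2\|\beta^{1/2}(s+\alpha p)\|^2+2\En^\el(\sigma)$, so that
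\[
\En^\el(\sigma)+\En^\fl(\bp)\le3\En^\el(\sigma)+2\|\beta^{1/2}(s+\alpha p)\|^2+\|c_0^{1/2}p\|^2+\Dt\,\En^\Da(\bp).
\]
Now \eqref{eq:dec2} follows from \eqref{eq:vol} and \eqref{eq:expand}.
\end{proof}

\begin{thm}\label{thm:compare}
For all coefficients, all $\Dt>0$, and all $\vartheta,\Xi\ge1$,
\begin{align}
N^\Bi(6\Xi\vartheta)&\le N^\el(\vartheta)+N^\fl(\vartheta)+N^\vol(\Xi),\label{eq:upper}\\
N^\Bi(\vartheta)&\ge N^\el(6\Xi\vartheta)+N^\fl(6\Xi\vartheta)-N^\vol(\Xi).\label{eq:lower}
\end{align}
\end{thm}

\begin{proof}
Let $U^\el$, $U^\fl$, and $U^\vol$ be subspaces attaining the three numbers on the right of \eqref{eq:upper}. For $w=(t,\hat p)\in\Lambda_F$, let $(\sigma,\bp)$ be the minimizer in $T^\Bi(w)$. The conditions $t\in U^\el$, $\hat p\in U^\fl$, and $\sigma\in U^\vol$ are linear in $w$, and their number is at most the right-hand side of \eqref{eq:upper}. When they hold, Lemma~\ref{lem:dec} gives
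\[
S^\Bi(w)\le2\big(S^\el(t)+S^\fl(\hat p)\big)\le2\vartheta\big(T^\el(t)+T^\fl(\hat p)\big)
\le2\vartheta\big(\En^\el(\sigma)+\En^\fl(\bp)\big)\le6\Xi\vartheta\,T^\Bi(w).
\]

For \eqref{eq:lower}, take $w$ in a subspace attaining $N^\Bi(\vartheta)$, and require that the stress of the minimizer in $S^\Bi(w)$ lie in $U^\vol$. This defines a subspace of codimension at most $N^\Bi(\vartheta)+N^\vol(\Xi)$, on which
\[
S^\el(t)+S^\fl(\hat p)\le3\Xi\,S^\Bi(w)\le3\Xi\vartheta\,T^\Bi(w)\le6\Xi\vartheta\big(T^\el(t)+T^\fl(\hat p)\big).
\]
By its eigenvalue characterization, the count \eqref{eq:N} is additive over direct sums. So this codimension is at least $N^\el(6\Xi\vartheta)+N^\fl(6\Xi\vartheta)$.
\end{proof}

\subsection{Reduction to steady Darcy flow}

We first compare the Darcy energy with the energy of a weighted graph. For an interior facet $e=E\cap E'$ of $\Omega_i$, let $\kappa_e=\min(\kappa_E,\kappa_{E'})$. For $e\subset\partial E\cap\partial\Omega_i$, let $\kappa_e=\kappa_E$ and $[p]=p-\hat p$. Set
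\[
|\bp|_K^2=\sum_E\kappa_E\|\nabla p\|_E^2+\sum_e\kappa_eh^{-1}\|[p]\|_e^2,
\]
with sums over all elements and facets of $\overline\Omega_i$. We call the elements and the boundary facets of $\Omega_i$ \emph{cells}. Each cell $X$ has its own set $\mathcal N(X)$ of Lagrange nodes, and the values $p_a$ at these nodes, of $p$ or of $\hat p$, are independent coordinates on $\mathcal P_i$. Let
\begin{gather*}
G_{X,X'}=h^{d-2}\sum_{a\in\mathcal N(X)}\sum_{b\in\mathcal N(X')}(p_a-p_b)^2,\\
G(\bp)=\sum_E\kappa_EG_{E,E}+\sum_{e=E\cap E'}\kappa_eG_{E,E'}+\sum_{e\subset\partial E\cap\partial\Omega_i}\kappa_eG_{E,e}.
\end{gather*}

\begin{lem}\label{lem:graph}
For all $\bp\in\mathcal P_i$, it holds that $\En^\Da(\bp)\simeq|\bp|_K^2\simeq G(\bp)$.
\end{lem}

\begin{proof}
By \eqref{eq:z} and integration by parts,
\[
\En^\Da(\bp)^{1/2}=\sup_{0\ne q\in Z_h(\Omega_i)}\frac{-\sum_E(\nabla p,q)_E+\sum_e\gnp{[p]}{q\cdot n_e}_e}{\|K^{-1/2}q\|},
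\]
with $n_e$ oriented consistently with the jump. The discrete trace inequality, applied on an adjacent element with $\kappa_E=\kappa_e$, shows that this is at most $C|\bp|_K$. Conversely, choose $q$ with $q\cdot n_e=\kappa_eh^{-1}[p]$ on each facet, and with the interior degrees of freedom of $-\kappa_E\nabla p$ on each element. These include the moments against $P_{k-1}^d$, so the numerator equals $|\bp|_K^2$. By scaling and $\kappa_e\le\kappa_E$,
\[
\kappa_E^{-1}\|q\|_E^2\lesssim\kappa_E\|\nabla p\|_E^2+\sum_{e\subset\partial E}\kappa_eh^{-1}\|[p]\|_e^2 .
\]
Hence $\|K^{-1/2}q\|\lesssim|\bp|_K$, and the first equivalence follows.

Seminorms with the same kernel on a finite-dimensional space are equivalent. By scaling, $G_{E,E}\simeq\|\nabla p\|_E^2$ and
\[
G_{E,E'}\simeq\|\nabla p\|_E^2+\|\nabla p\|_{E'}^2+h^{-1}\|[p]\|_e^2,\qquad
G_{E,e}\simeq\|\nabla p\|_E^2+h^{-1}\|[p]\|_e^2 .
\]
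Summing and using $\kappa_e\le\kappa_E$ again gives the second equivalence.
\end{proof}

An optimal extension for steady flow may be large where $c$ is large, so it need not be a good extension for a time step. We repair it by a nonlinear truncation, using the contraction property of graph energies \cite{BD}.

\begin{thm}\label{thm:trunc}
For all $K$, all $c\ge0$, all $\Dt>0$, and every discrete pressure $\hat p$ on $F$,
\begin{equation}\label{eq:trunc}
S^\fl(\hat p)\lesssim\Dt\,S^\Da(\hat p)+T^\fl(\hat p).
\end{equation}
Consequently, $N^\fl(C\vartheta)\le N^\Da(\vartheta)$ for all $\vartheta\ge1$.
\end{thm}

\begin{proof}
Let $\bp'$ be the minimizer in $S^\Da(\hat p)$ and $\bp''$ the minimizer in $T^\fl(\hat p)$. Define $\bp\in\mathcal P_i$ by its nodal values,
\[
p_a=\max\big(-|p_a''|,\ \min(p_a',|p_a''|)\big).
\]
At the nodes of facets in $F$ we have $p_a'=p_a''$, so $\bp$ has trace $\hat p$ on $F$. At the nodes of the other boundary facets $p_a'=0$, so $p_a=0$. Thus $\bp$ is admissible in $S^\fl(\hat p)$.

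Since $|p_a|\le|p_a''|$ and $c$ is constant on each element, $\|c^{1/2}p\|\lesssim\|c^{1/2}p''\|$. Moreover, for any two nodes,
\[
|p_a-p_b|\le\max\big(|p_a'-p_b'|,\,|p_a''-p_b''|\big),
\]
so $G(\bp)\le G(\bp')+G(\bp'')$. Lemma~\ref{lem:graph} now gives \eqref{eq:trunc}. Finally, $\Dt\,T^\Da\le T^\fl$. Hence $S^\fl\le C\vartheta\,T^\fl$ on every subspace on which $S^\Da\le\vartheta\,T^\Da$.
\end{proof}

We arrive at the result for general heterogeneous media.

\begin{thm}\label{thm:general}
Let $\mu$, $\lambda$, $\alpha$, $c_0$, and $K$ vary arbitrarily from element to element, and let $\Dt>0$. The adaptive coarse space with tolerance $\Theta$ gives $\cond(\Mc^{-1}\Ac)\le(1+2d\,\Theta^{1/2})^2$. There is a constant $C$ such that, if $\vartheta,\Xi\ge1$ and $\Theta\ge C\,\Xi\vartheta$, then on each face $F=\Gamma_{ij}$,
\begin{equation}\label{eq:general}
m_F(\Theta)\le\sum_{l\in\{i,j\}}\Big(N_{l,F}^\Da(\vartheta)+N_{l,F}^\el(\vartheta)+N_l^\vol(\Xi)\Big).
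\end{equation}
The right-hand side does not depend on $\lambda$, $\alpha$, $c_0$, or $\Dt$.
\end{thm}

\begin{proof}
The first statement is Proposition~\ref{prop:bddc}. Let $C_1\ge1$ be the constant in the last statement of Theorem~\ref{thm:trunc}, and take $C=6C_1$. Then \eqref{eq:general} follows from Lemma~\ref{lem:count}, from \eqref{eq:upper} with $C_1\vartheta$ in place of $\vartheta$, and from the monotonicity of the counts.
\end{proof}

\begin{remark}
The anisotropy ratio enters only through Lemma~\ref{lem:graph}. With $N^\fl$ in place of $N^\Da$, the bound \eqref{eq:general} holds with $C=6$ for every permeability tensor. For $\alpha=c_0=0$ we have $N^\fl=N^\Da$. So \eqref{eq:lower} shows that, up to $N^\vol$ and the change of threshold, the Darcy and elasticity terms must appear in any bound on $N^\Bi$ that is uniform in $\alpha$ and $c_0$.
\end{remark}

\section{Polylogarithmic condition number bounds}\label{sec:log}

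\subsection{Cutoff estimates}

On $\overline\Omega_i$ define
\[
d_1=\dist(\cdot,F),\qquad d_2=\dist(\cdot,\partial\Omega_i\setminus F),\qquad
\rho=\max(h,d_1+d_2),\qquad\theta=d_2/\rho .
\]
Then $0\le\theta\le1$ and $|\nabla\theta|\le3/\rho$, and $\rho$ varies by at most a factor of $3$ on each element. The function $\theta$ vanishes on $\partial\Omega_i\setminus F$. On $F$ it equals one, except at points where $\rho=h$. Set $\theta_e=1$ for facets $e\subset F$. For all other facets and for all elements $X$, let $\theta_X$ be the value of $\theta$ at the barycenter of $X$. In all cases,
\begin{equation}\label{eq:theta}
|\theta_X-\theta|\lesssim h/\rho\quad\text{on }X .
\end{equation}

\begin{lem}\label{lem:hardy}
For every block $D\subset\Omega_i$ and every $\psi\in H^1(D)$, it holds that $\|\psi/\rho\|_D\lesssim L\,\|\psi\|_{1,D}$.
\end{lem}

\begin{proof}
In a shape-regular simplex or parallelepiped, $d_1+d_2\gtrsim\dist(\cdot,\partial F)$. The relative boundary $\partial F$ consists of two points if $d=2$, and lies in at most four lines if $d=3$. It therefore suffices to prove the bound with $\rho$ replaced by $\max(h,\varrho)$, where $\varrho$ is the distance to one such point or line.

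Extend $\psi$ to $\mathbb R^d$, with support within distance $H_D$ of $D$ and with $\|\nabla\psi\|_{\mathbb R^d}\lesssim\|\psi\|_{1,D}$. Let $R_0=6H$, so that $\varrho\le R_0/3$ on the support. Leray's inequality, applied in each plane orthogonal to the line if $d=3$, gives
\[
\int_{\mathbb R^d}\frac{\psi^2}{\varrho^2\log^2(R_0/\varrho)}\le4\int_{\mathbb R^d}|\nabla\psi|^2 .
\]
This is the one-dimensional Hardy inequality in the variable $\log(R_0/\varrho)$. Since $\varrho\log(R_0/\varrho)$ increases on $(0,R_0/3]$, we have $\varrho\log(R_0/\varrho)\le\max(h,\varrho)\log(R_0/h)$ on the support. The claim follows.
\end{proof}

\begin{lem}\label{lem:stress}
Let $D\subset\Omega_i$ be a block and $\sigma\in\Sigma(D)$. The traction $t_D$ that equals $\theta_e\,\sigma n$ on each facet $e\subset\partial D$ satisfies $\|t_D\|_{*,D}\lesssim L\,\|\sigma\|_D$.
\end{lem}

\begin{proof}
The discrete trace inequality gives $h^{1/2}\|t_D\|_{\partial D}\lesssim\|\sigma\|_D$. For $\psi\in H^1(D)^d$, since $\dvr\sigma=0$,
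\[
\gnp{t_D}\psi_{\partial D}=(\sigma,\nabla(\theta\psi))_D+\sum_{e\subset\partial D}\gnp{\sigma n}{(\theta_e-\theta)\psi}_e .
\]
The first term is at most $\|\sigma\|_D(\|\nabla\psi\|_D+3\|\psi/\rho\|_D)$. Let $E\subset D$ be the element adjacent to $e$, and let $\rho_E=\min_E\rho\ge h$. By \eqref{eq:theta} and the trace inequalities on $E$, the term for $e$ is at most
\[
C\frac h{\rho_E}\,h^{-1/2}\|\sigma\|_E\big(h^{-1/2}\|\psi\|_E+h^{1/2}\|\nabla\psi\|_E\big)
\lesssim\|\sigma\|_E\big(\|\psi/\rho\|_E+\|\nabla\psi\|_E\big).
\]
Summing and applying Lemma~\ref{lem:hardy} completes the proof.
\end{proof}

For $\bp\in\mathcal P_i$, let $\theta\bp\in\mathcal P_i$ be obtained by multiplying by $\theta_X$ on each cell $X$. It has the same trace as $\bp$ on $F$ and vanishes on $\partial\Omega_i\setminus F$. The multiplication does not increase $\|c^{1/2}p\|$.

\begin{lem}\label{lem:pres}
Let $\Omega_i$ be partitioned into blocks $D$, on each of which $K$ is constant, with smallest eigenvalue $\kappa_D$. Then
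\[
\En^\Da(\theta\bp)\lesssim L^2\Big(\En^\Da(\bp)+\sum_D\kappa_DH_D^{-2}\|p\|_D^2\Big),\qquad\forall\bp\in\mathcal P_i .
\]
\end{lem}

\begin{proof}
For a pair of cells $E$, $X$ occurring in $G$, and nodes $a\in\mathcal N(E)$, $b\in\mathcal N(X)$,
\[
\theta_Ep_a-\theta_Xp_b=\theta_X(p_a-p_b)+(\theta_E-\theta_X)p_a .
\]
By \eqref{eq:theta}, $|\theta_E-\theta_X|\lesssim h/\rho$ on $E$. Hence $G(\theta\bp)\lesssim G(\bp)+\sum_D\kappa_D\|p/\rho\|_D^2$. By $\rho\ge h$, Lemma~\ref{lem:hardy}, and \eqref{eq:oswald},
\[
\|p/\rho\|_D\le\|\Ic p/\rho\|_D+h^{-1}\|p-\Ic p\|_D\lesssim L\big(|p|_{h,D}+H_D^{-1}\|p\|_D\big).
\]
Since $\sum_D\kappa_D|p|_{h,D}^2\le|\bp|_K^2$, the claim follows from Lemma~\ref{lem:graph}.
\end{proof}

\subsection{Coefficient jumps across the interfaces}

The essential feature of the next lemma is that the projection $\Pi_F$ does not depend on the coefficients. The same projection can therefore be used on both sides of $F$.

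\begin{lem}\label{lem:face}
If the coefficients are constant on $\Omega_i$, then
\[
S^\Bi(w-\Pi_Fw)\lesssim L^2\,T^\Bi(w),\qquad\forall w\in\Lambda_F .
\]
\end{lem}

\begin{proof}
\emph{Step 1: removal of the constants.} Let $y=(\sigma,\bp)$ be the minimizer in $T^\Bi(w)$, and let $\bar s$ and $\bar p$ be the means of $s(\sigma)$ and $p$ over $\Omega_i$. Replace $\sigma$ by $\sigma-\bar sI$, and $\bp$ by $(p-\bar p,\hat p-\bar p)$. Since $F$ is flat, the trace changes by a constant, so $w-\Pi_Fw$ is unchanged. In \eqref{eq:expand}, the functions $s+\alpha p$ and $p$ lose their means and nothing else changes, so the energy does not increase. By \eqref{eq:devdiv}, the new stress satisfies \eqref{eq:vol} with $\Xi\lesssim1$. Thus \eqref{eq:dec2} gives, for the new fields,
\begin{equation}\label{eq:step1}
\En^\el(\sigma)+\En^\fl(\bp)\lesssim T^\Bi(w),\qquad(p,1)_{\Omega_i}=0 .
\end{equation}

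\emph{Step 2: the traction.} Let $t=\sigma n_i$ on $F$, and extend $t$ and $\Pi_Ft$ by zero to $\partial\Omega_i$. Lemma~\ref{lem:stress} with $D=\Omega_i$ gives $\|t\|_{*,\Omega_i}\lesssim L\|\sigma\|$. For $\psi\in H^1(\Omega_i)^d$, let $r\in\RM$ be defined by $r|_F=\Pi_F\psi$. Then $\gnp{\Pi_Ft}\psi_F=\gnp tr_F$. By norm equivalence on $\RM$ and the trace inequality,
\[
\|r\|_{1,\Omega_i}\lesssim H^{-1/2}\|r\|_F\le H^{-1/2}\|\psi\|_F\lesssim\|\psi\|_{1,\Omega_i}.
\]
Hence $\|t-\Pi_Ft\|_{*,\Omega_i}\lesssim L\|\sigma\|$. The traction $t-\Pi_Ft$ is equilibrated. By Lemma~\ref{lem:lift} there is $\sigma'\in\Sigma(\Omega_i)$ with
\begin{equation}\label{eq:step2}
\sigma'n_i=t-\Pi_Ft\ \text{ on }\partial\Omega_i,\qquad\En^\el(\sigma')\lesssim L^2\En^\el(\sigma).
\end{equation}

\emph{Step 3: the pressure.} Let $\kappa$ be the smallest eigenvalue of $K$, let $\omega=\Dt\,\kappa$, and write $|\bp|_h^2=\kappa^{-1}|\bp|_K^2$. By Lemma~\ref{lem:graph}, $\En^\fl(\bp)\simeq c\|p\|^2+\omega|\bp|_h^2$. Define the boundary layer width
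\[
\delta=\max\big(h,\min(H,\sqrt{\omega/c}\,)\big),
\]
with $\delta=H$ if $c=0$. Either $\omega\delta^{-2}\le c$, or $\delta=H$ and \eqref{eq:poinc} applies. In both cases,
\begin{equation}\label{eq:layer}
\omega H^{-2}\|p\|^2\le\omega\delta^{-2}\|p\|^2\lesssim\En^\fl(\bp).
\end{equation}
The trace inequality $\|\Ic p\|_F^2\lesssim\delta\|\nabla\Ic p\|^2+\delta^{-1}\|\Ic p\|^2$, combined with \eqref{eq:oswald} and $h\le\delta$, gives $\|\hat p\|_F^2\lesssim\delta|\bp|_h^2+\delta^{-1}\|p\|^2$. So the mean $p_F$ of $\hat p$ over $F$ satisfies
\begin{equation}\label{eq:mean}
\omega\delta^{-1}H^{d-1}p_F^2\lesssim\En^\fl(\bp).
\end{equation}

We extend this mean by a layer of width $\delta$. Define $\boldsymbol\eta=(\eta,\hat\eta)\in\mathcal P_i$ by
\[
\eta|_E=\max\Big(0,\ 1-\frac{h+\dist(E,F)}\delta\Big),
\]
with $\hat\eta=1$ on $F$ and $\hat\eta=\eta$ on the rest of $\partial\Omega_i$. All jumps of $\boldsymbol\eta$ are at most $h/\delta$ in size, and $\boldsymbol\eta$ vanishes at distance more than $\delta$ from $F$. Only $O(\delta H^{d-1}h^{-d})$ cells contribute, so
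\[
|\boldsymbol\eta|_h^2\lesssim\delta^{-1}H^{d-1},\qquad\|\eta\|^2\lesssim\delta H^{d-1}.
\]
If $\delta=h$, then $\eta=0$. If $\delta>h$, then $c\le\omega\delta^{-2}$. In both cases \eqref{eq:mean} yields
\begin{equation}\label{eq:eta}
\En^\fl(p_F\boldsymbol\eta)+\omega H^{-2}\|p_F\eta\|^2\lesssim\omega\delta^{-1}H^{d-1}p_F^2\lesssim\En^\fl(\bp).
\end{equation}
The pair $\bp'=\theta(\bp-p_F\boldsymbol\eta)$ has trace $\hat p-p_F$ on $F$ and vanishes on $\partial\Omega_i\setminus F$. Lemma~\ref{lem:pres} with the single block $\Omega_i$, together with \eqref{eq:layer} and \eqref{eq:eta}, gives
\begin{equation}\label{eq:step3}
\En^\fl(\bp')\lesssim L^2\En^\fl(\bp).
\end{equation}
The element $(\sigma',\bp')$ is admissible in $S^\Bi(w-\Pi_Fw)$. The lemma follows from \eqref{eq:dec1}, \eqref{eq:step1}, \eqref{eq:step2}, and \eqref{eq:step3}.
\end{proof}

\begin{thm}\label{thm:main}
Let $\mu>0$, $\lambda\ge0$, $\alpha\ge0$, $c_0\ge0$, and $K$ be constant on each subdomain, and let $\Dt>0$. With the fixed coarse space,
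\[
\cond(\Mc^{-1}\Ac)\le C\big(1+\log(H/h)\big)^2 .
\]
The constant depends only on $d$, $k$, the regularity of the two meshes, and the anisotropy ratio. It is independent of $h$, $H$, $\Dt$, the number of subdomains, and the magnitudes and jumps of all five coefficients.
\end{thm}

\begin{proof}
Let $F=\Gamma_{ij}$ and $v\in\Delta_F^0$, and let $w_i$, $w_j$ be the minimizers in $T_F(v)$. Since $\Pi_Fv=0$, we have $v=(w_i-\Pi_Fw_i)-(w_j-\Pi_Fw_j)$. By \eqref{eq:parallel} and Lemma~\ref{lem:face},
\[
S_F(v)\le S_{i,F}^\Bi(w_i-\Pi_Fw_i)+S_{j,F}^\Bi(w_j-\Pi_Fw_j)\lesssim L^2\,T_F(v).
\]
Now apply Proposition~\ref{prop:bddc}.
\end{proof}

\subsection{Coefficient jumps inside the subdomains}

\begin{thm}\label{thm:blocks}
Let each $\Omega_i$ be partitioned into $J_i$ blocks, on each of which $\mu$ is constant. Let $\lambda$, $\alpha$, $c_0$, and $K$ vary arbitrarily from element to element, and let $\Dt>0$. There is a constant $C$, independent of the number, sizes, and positions of the blocks, such that the following hold on each face $F=\Gamma_{ij}$.
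\begin{enumerate}
\item[(a)] If $\vartheta\ge1$ and $\Theta\ge C(L^2+\vartheta)$, then
\[
m_F(\Theta)\le N_{i,F}^\Da(\vartheta)+N_{j,F}^\Da(\vartheta)+(n_R+1)(J_i+J_j).
\]
\item[(b)] If $K$ is also constant on each block and $\Theta\ge CL^2$, then
\[
m_F(\Theta)\le(n_R+2)(J_i+J_j).
\]
\end{enumerate}
In case \emph{(b)}, the tolerance $\Theta=CL^2$ gives $\cond(\Mc^{-1}\Ac)\lesssim(1+\log(H/h))^2$ with a coarse space of dimension $O(\sum_iJ_i)$.
\end{thm}

\begin{proof}
We bound the counts in \eqref{eq:general}. By \eqref{eq:devdiv}, the $J_i$ conditions $(\tr\sigma,1)_D=0$ imply \eqref{eq:vol} with $\Xi\lesssim1$. Hence $N^\vol(C)\le J_i$.

Let $\sigma$ be the minimizer in $T^\el(t)$. Require that the traction $t_D$ of Lemma~\ref{lem:stress} be equilibrated for each block $D$. These are $n_RJ_i$ linear conditions on $t$. When they hold, Lemmas~\ref{lem:lift} and~\ref{lem:stress} give $\tau_D\in\Sigma(D)$ with $\tau_Dn=t_D$ and $\|\tau_D\|_D\lesssim L\|\sigma\|_D$. Since $\theta_e$ is single-valued, these fields fit together to some $\tau\in\Sigma(\Omega_i)$. It has trace $t$ on $F$ and zero traction on $\partial\Omega_i\setminus F$. Dividing the squared bounds by $2\mu|_D$ and summing gives $S^\el(t)\lesssim L^2T^\el(t)$. Hence $N^\el(CL^2)\le n_RJ_i$. Part (a) follows from Theorem~\ref{thm:general} with $\max(\vartheta,CL^2)$ in place of $\vartheta$.

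For (b), let $\bp$ be the minimizer in $T^\Da(\hat p)$, and require $(p,1)_D=0$ for each block. These are $J_i$ linear conditions on $\hat p$. When they hold, \eqref{eq:poinc} and Lemmas~\ref{lem:pres} and~\ref{lem:graph} give
\[
S^\Da(\hat p)\le\En^\Da(\theta\bp)\lesssim L^2\,T^\Da(\hat p).
\]
Hence $N^\Da(CL^2)\le J_i$, and (b) follows from (a). The last statement follows from Proposition~\ref{prop:bddc}, since each subdomain has at most $2d$ faces.
\end{proof}

\begin{cor}\label{cor:cg}
In the setting of Theorem~\ref{thm:main}, or of Theorem~\ref{thm:blocks}\emph{(b)} with $\Theta=CL^2$, apply CG to \eqref{eq:interface} with the preconditioner $\Mc^{-1}$. Let $\sigma^{(m)}$, $p^{(m)}$, $z^{(m)}$ be recovered from the $m$-th iterate as in Proposition~\ref{prop:reduce}, and let
\[
\varepsilon_m^2=\big\|A^{1/2}\big(\sigma_h-\sigma^{(m)}+\alpha(p_h-p^{(m)})I\big)\big\|_\Omega^2
+\|c_0^{1/2}(p_h-p^{(m)})\|_\Omega^2+\Dt\|K^{-1/2}(z_h-z^{(m)})\|_\Omega^2 .
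\]
Then $\varepsilon_m\le2\exp\big(-m/(CL)\big)\,\varepsilon_0$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:reduce}, $\varepsilon_m^2=a(w-w^{(m)})$, where $w^{(m)}$ is the iterate. The claim is the standard CG estimate with $\cond(\Mc^{-1}\Ac)\lesssim L^2$.
\end{proof}

\begin{remark}
By \eqref{eq:expand}, changing $\mu$, $\beta$, $c_0$, and $K$ by bounded factors changes all the forms $S$ and $T$ by bounded factors. So wherever these coefficients are assumed constant, they may vary by a fixed factor, which then enters $C$. In particular, if $\mu$ varies moderately in each subdomain and $K$ has arbitrary contrast, Theorem~\ref{thm:blocks}(a) applies with $J_i=1$. The bound on $m_F$ then exceeds the steady Darcy counts by $8$ for $d=2$ and by $14$ for $d=3$.
\end{remark}

\section{Conclusions}\label{sec:concl}

We have shown that the fully coupled mixed Biot system can be solved by CG on the subdomain interfaces at the rate known for scalar elliptic problems. For subdomainwise constant coefficients, $O(1+\log(H/h))$ iterations reduce the error by a fixed factor, uniformly in the time step, the number of subdomains, and the jumps of all five coefficients. For general heterogeneous media, the size of a coarse space that guarantees convergence is controlled by the permeability and the shear modulus alone. Up to the nearly hydrostatic stresses, of which there is at most one per material block, the monolithic problem has as many slowly converging face modes as the elasticity and flow problems together.

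The analysis assumes matching grids and subdomains with flat faces, and the a priori constants depend on the polynomial degree and on the anisotropy ratio of $K$. The adaptive constraints themselves depend on $\Dt$, although the bound on their number does not. We have not carried out numerical experiments, so the practical size of the constants remains to be measured.

\end{document}
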